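\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{A Short Proof of the Linear Extension Theorem for Metric Spaces of Pointwise Homogeneous Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A.~Brudnyi and Yu.~Brudnyi proved that Lipschitz functions on any subset of a metric space of pointwise homogeneous type extend by a linear operator of norm $O((C+1)(\log_2D+1))$, where $C$ and $D$ are the consistency and doubling constants. We give a short proof, based on one average with a power weight, and obtain the better bound $24(C+\log_2D)+60$. The same computation handles finite direct sums with no uniformity assumption. Metric trees, hyperbolic groups and simply connected complete manifolds of pinched negative curvature are treated by writing down suitable measures, without embedding theorems.
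\end{abstract}

\tableofcontents

\section{Introduction}

{\bf A.} A real Lipschitz function on a subset of a metric space always has an extension with the same Lipschitz constant. It is not always possible to make the extension depend linearly on the function, even if the constant is allowed to grow. The following invariant, studied by A.~Brudnyi and Yu.~Brudnyi in [BB1], measures the price of linearity.

\begin{Def}
For a nonempty subset $S$ of a metric space $(M,d)$, let $Ext(S,M)$ be the set of linear operators $E:Lip(S)\to Lip(M)$ with $Ef|_S=f$ for all $f$ and with finite norm
$\|E\|:=\sup\{|Ef|_{Lip(M)}:|f|_{Lip(S)}\le1\}$. Put
$$
\lambda(M):=\sup_{S\subset M}\ \inf\{\|E\|:E\in Ext(S,M)\}.
$$
\end{Def}

The main extension theorem of [BB1], Theorem 2.21 there, concerns spaces in which each point $x$ has its own measure $\mu_x$, doubling at $x$ and varying with $x$ in a Lipschitz manner. Such spaces need not be doubling, or even separable. The theorem states that
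\begin{equation}\label{old}
\lambda(M)\le k_0(C+1)(\log_2D+1)
\end{equation}
with a numerical constant $k_0$. Our purpose is to prove it by a short direct computation.

\medskip\noindent
{\bf B.} The proof in [BB1] develops a construction of Yu.~Brudnyi and Shvartsman [BSh]. It composes $f$ with a nearest point map and averages the result over the ball about $x$ of radius $d(x,S)$. These averages are Lipschitz only if thin spherical layers have small measure. To arrange this, $M$ is replaced by $M\times l_1^N$ with $N$ of order $\log_2 D$, and the dilation, consistency and layer constants of the new space are estimated in turn. The Banach-valued version of the theorem is in [BB2]; see also [BB4, Chapter 7].

For doubling spaces, the logarithmic bound is due to Lee and Naor [LN], and there are simpler proofs in [BB3], [BDS] and [Ba]. The closest to ours is the direct proof of Bru\`e, Di Marino and Stra [BDS, Theorem 4.1]. Building on ideas of Johnson, Lindenstrauss and Schechtman [JLS], they average one doubling measure against a power of a smooth cutoff, with exponent of order $\log D$. They then estimate slopes in an ambient Banach space by H\"older's inequality. These results allow any ambient space, but they do not treat measures that depend on the point.

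We keep the nearest point map of [BB1] and the logarithmic exponent of [JLS] and [BDS]. Our weight is
$$
\max\{d(x,S),\,d(x,z)\}^{-\alpha},\qquad \alpha=\log_2D+2,
$$
a truncated form of the inverse distance weight of Shepard [Sh]. Two of its properties do the work. It is a power of a function that is $1$-Lipschitz in $x$, so convexity compares the weights at any two points, near or far. It is also a mixture of indicators of balls of radii at least $d(x,S)$, so the hypotheses on $\mu_x$ apply to it as they stand. We need no auxiliary space, covering, layer estimate or differentiation.

\medskip\noindent
{\bf C.} Section 2 states the results and Section 3 lists examples. Section 4 reduces the problem to finite sets, and Section 5 proves the main theorem. The remaining sections contain the applications, and the proof of the main theorem does not depend on them. The counterexample of [BB1] and its criteria for the finiteness of $\lambda$ (Theorems 2.16, 2.6 and 2.9 there) are separate matters, which we do not revisit.

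\medskip\noindent
{\bf Notations.} $Lip(S)$ is the space of real Lipschitz functions on $S$, and $|f|_{Lip(S)}$ is the Lipschitz constant of $f$. The open ball of radius $R$ about $x$ is $B_R(x)$. For $\sigma$-finite measures $\mu,\mu'$, the positive part $(\mu-\mu')^+$ is defined through densities with respect to $\mu+\mu'$. The direct sum $\oplus_p\{M_i\}_{1\le i\le N}$ is $\prod M_i$ with distance equal to the $l_p$-norm of $(d_i(x_i,y_i))_i$. Restricting operators shows that $\lambda$ does not increase on passing to a subspace.

\section{Formulation of the Main Results}

We begin with the finiteness property [BB1, Corollary 2.2]. It is reproved in Section 4 in a few lines.

\begin{Th}\label{finite}
$\lambda(M)=\sup\{\lambda(F):F\subset M\text{ finite}\}$.
\end{Th}

\begin{Def}\label{pht}
A metric space $M$ is of pointwise homogeneous type with constants $C\ge0$ and $D\ge1$ if there are Borel measures $\mu_x$, $x\in M$, such that for all $x,y\in M$ and $R>0$
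\begin{gather}
0<\mu_x(B_{2R}(x))\le D\,\mu_x(B_R(x))<\infty,\label{doub}\\
(\mu_x-\mu_y)^+(B_R(x))\le C\,\frac{d(x,y)}{R}\,\mu_x(B_R(x)).\label{cons}
\end{gather}
\end{Def}

In [BB1] the total variation $|\mu_x-\mu_y|$ stands in place of the positive part. Hence every space admitted there is admitted here, with the same constants. The main result is the following.

\begin{Th}\label{main}
If $M$ is of pointwise homogeneous type with constants $C$ and $D$, then
$$
\lambda(M)\le24(C+\log_2D)+60.
$$
In particular, (\ref{old}) holds with $k_0=60$.
\end{Th}

If $\mu_x(B_{lR}(x))\le al^n\mu_x(B_R(x))$ for all $l\ge1$, the bound becomes $24(C+n+\log_2a)+60$. This improves [BB1, Corollary 2.24]. When $\mu_x(B_R(x))=\gamma R^n$, it gives the estimate $24(n+C)$ of [BB1, Corollary 2.25] up to the additive term $60$.

The same proof applies to direct sums.

\begin{Th}\label{sums}
Let $M_i$ be of pointwise homogeneous type with constants $C_i$ and $D_i$, $1\le i\le N$. Let $1\le p\le\infty$ and $1/p+1/p'=1$. Put $D:=\prod D_i$, and let $C$ be the $l_{p'}$-norm of $(C_i)_i$. Then
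$$
\lambda(\oplus_p\{M_i\}_{1\le i\le N})\le24\Bigl(\bigl(e(\log_2D+2)\bigr)^{1/p}C+\log_2D\Bigr)+60.
$$
\end{Th}

The right-hand side is $O((C+1)(\log_2D+1))$. In [BB1, Theorem 2.27] this estimate is obtained under the extra assumption $\mu^i_x(B_R(x))\le K_i\,\mu^i_y(B_R(y))$, with $C$ multiplied by $\prod K_i$. It is remarked in [BB2], without proof, that the assumption can be dropped at the cost of a substantially larger bound. Theorem \ref{sums} drops it at no cost.

\begin{Th}\label{trees}
Every metric tree is a subspace of a space of pointwise homogeneous type with $C=1$ and $D=2$. If $M$ is the direct $p$-sum of $N$ nontrivial metric trees, then $\lambda(M)\le280N$. For $p=1,\infty$ one also has $\lambda(M)\ge\sqrt N/5$.
\end{Th}

For one tree, a universal bound goes back to Matou\v sek [Ma]. For $p=1,\infty$ the two estimates are those of [BB1, Theorem 2.4], where the upper one is proved by embedding trees into the hyperbolic plane.

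\begin{Th}\label{hyp}
Let $M$ be a proper geodesic Gromov-hyperbolic space with a Borel measure $m$ such that
\begin{itemize}
\item[(a)] $m(B_{2R}(x))\le D_0\,m(B_R(x))$ for some $D_0$, all $x$ and all $R\le1$;
\item[(b)] $\inf_xm(B_1(x))>0$, and $\sup_xm(B_R(x))<\infty$ for each $R$.
\end{itemize}
Then $M$ is of pointwise homogeneous type in the sense of Definition \ref{pht}.
\end{Th}

\section{Examples}

{\bf A.} {\em Doubling measures.} A doubling measure $\mu$ satisfies Definition \ref{pht} with $\mu_x=\mu$ and $C=0$. Examples are the Haar measure of a Carnot group, the volume of a complete manifold of nonnegative Ricci curvature, and the counting measure of a group of polynomial growth (by [G] and [Bs]).

\medskip\noindent
{\bf B.} {\em Hyperbolic groups and manifolds.} Theorem \ref{hyp} applies to the Cayley graph of a hyperbolic group with its length measure. By the volume comparison theorems, it also applies to a complete simply connected manifold with sectional curvature between two negative constants.

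\medskip\noindent
{\bf C.} {\em Mixed sums.} By Theorem \ref{sums}, $\lambda$ is finite for every finite direct sum of the spaces above and of metric trees of any cardinality.

\section{Proof of Theorem \ref{finite}}

We use the usual compactness argument of local Banach space theory. Only the inequality $\le$ needs proof, so let $K>\sup_F\lambda(F)$. Fix $S\subset M$ and $s_0\in S$. For each finite $G\subset M$ containing $s_0$, choose $E_G\in Ext(S\cap G,G)$ of norm at most $K$. Take an ultrafilter $\mathcal U$ on the family of these $G$ that contains $\{G:x\in G\}$ for every $x\in M$, and put
$$
Ef(x):=\lim_{\mathcal U}E_G(f|_{S\cap G})(x).
$$
The limit exists, since its terms lie within $K|f|_{Lip(S)}d(x,s_0)$ of $f(s_0)$. Linearity, the identity $Ef|_S=f$ and the Lipschitz bound all pass to the limit. Thus $\lambda(M)\le K$.\hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{core}

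By Theorem \ref{finite}, it suffices to extend from a finite set $S$. Order $S$, and let $\pi(z)$ be its first point nearest to $z$. The level sets of $\pi$ are given by finitely many inequalities between distance functions, so they are measurable. Put $\alpha:=\log_2D+2$ and $r_x:=d(x,S)$. For $x\notin S$ define
$$
\rho_x(z):=\max\{r_x,d(x,z)\},\qquad \nu_x:=\rho_x^{-\alpha}\mu_x,\qquad Z_x:=\nu_x(M).
$$
The extension operator is given by $Ef:=f$ on $S$ and
$$
Ef(x):=\frac1{Z_x}\int f\circ\pi\,d\nu_x,\qquad x\notin S.
$$
Clearly $|\rho_x-\rho_y|\le d(x,y)$. Since $\rho_x(z)^{-b}=b\int_{\rho_x(z)}^\infty t^{-b-1}dt$, Tonelli's theorem gives
\begin{equation}\label{cake}
\int\rho_x^{-b}\,d\sigma=b\int_{r_x}^\infty\sigma(B_t(x))\,t^{-b-1}dt
\end{equation}
for every $b>0$ and every $\sigma$-finite measure $\sigma$. We write $V(t):=\mu_x(B_t(x))$.

\begin{Lm}\label{moment}
For $x\notin S$ we have $0<Z_x<\infty$ and $\int\rho_x\,d\nu_x\le4r_xZ_x$.
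\end{Lm}
{\bf Proof.} Let $r:=r_x$ and $I:=\int_r^\infty V(t)t^{-\alpha}dt$. By (\ref{doub}), $V(t)=O(t^{\alpha-2})$ as $t\to\infty$, so $I$ and $Z_x$ are finite and positive. Substituting $2t$ for $t$, we see that the part of $I$ over $[2r,\infty)$ is at most $2^{1-\alpha}DI=I/2$. Hence, by (\ref{cake}),
$$
\int\rho_x\,d\nu_x=(\alpha-1)I\le2\alpha\int_r^{2r}V(t)t^{-\alpha}dt
\le4r\alpha\int_r^\infty V(t)t^{-\alpha-1}dt=4rZ_x.\quad\Box
$$

\begin{Lm}\label{vary}
For $x,y\notin S$ and $h:=d(x,y)$ we have
$$
\int\rho_x\,d(\nu_x-\nu_y)^+\le(\alpha+C)hZ_x.
$$
\end{Lm}
{\bf Proof.} Let $w:=\min\{\rho_x^{-\alpha},\rho_y^{-\alpha}\}$. By convexity,
$w\ge(\rho_x+h)^{-\alpha}\ge\rho_x^{-\alpha}-\alpha h\rho_x^{-\alpha-1}$. Therefore
$$
\nu_x-\nu_y\le(\rho_x^{-\alpha}-w)\mu_x+w(\mu_x-\mu_y)
\le\alpha h\rho_x^{-\alpha-1}\mu_x+\rho_x^{-\alpha}(\mu_x-\mu_y)^+.
$$
Integrate $\rho_x$ against the right-hand side. The first term gives $\alpha hZ_x$. By (\ref{cake}) and (\ref{cons}), the second gives
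\begin{equation}\label{use}
(\alpha-1)\int_{r_x}^\infty(\mu_x-\mu_y)^+(B_t(x))\,t^{-\alpha}dt
\le Ch\,\alpha\int_{r_x}^\infty V(t)t^{-\alpha-1}dt,
\end{equation}
and the last expression equals $ChZ_x$.\hfill$\Box$

\medskip
Now let $|f|_{Lip(S)}\le1$ and $y\notin S$. For every $z\in M$,
$$
d(\pi(z),y)\le r_z+d(z,y)\le r_y+2\rho_y(z).
$$
Hence $|f(\pi(z))-f(\pi(z'))|\le2r_y+2\rho_y(z)+2\rho_y(z')$. Averaging in $z'$ against $\nu_y/Z_y$ and using Lemma \ref{moment}, we get
\begin{equation}\label{osc}
|f(\pi(z))-Ef(y)|\le10r_y+2\rho_y(z)\le12\rho_y(z),\qquad z\in M.
\end{equation}
For $z\in S$ this reads $|Ef(z)-Ef(y)|\le12\,d(z,y)$.

It remains to compare two points $x,y\notin S$. Name them so that $Z_y\le Z_x$, and let $h:=d(x,y)$. The function $f\circ\pi-Ef(y)$ has $\nu_y$-integral zero, so (\ref{osc}) gives
$$
Z_x|Ef(x)-Ef(y)|=\Bigl|\int\bigl(f\circ\pi-Ef(y)\bigr)\,d(\nu_x-\nu_y)\Bigr|
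\le12\int\rho_y\,d|\nu_x-\nu_y|.
$$
Since $\rho_y\le\rho_x+h$ and $(\nu_x-\nu_y)^+\le\nu_x$, the last integral is at most
$$
hZ_x+\int\rho_x\,d(\nu_x-\nu_y)^++\int\rho_y\,d(\nu_y-\nu_x)^+\le(1+2\alpha+2C)hZ_x,
$$
by two applications of Lemma \ref{vary}. Thus
$$
\|E\|\le12(1+2\alpha+2C)=24(C+\log_2D)+60,
$$
and the theorem is proved.\hfill$\Box$

\begin{Rem}
{\rm If $M$ is separable, the same formula extends Banach-valued functions from any closed set $S$, without Theorem \ref{finite}. Let $\pi$ be the identity on $S$. For $z\notin S$, let $\pi(z)$ be the first term of a fixed dense sequence in $S$ with $d(z,\pi(z))<2r_z$. Then $d(\pi(z),y)\le2r_y+3\rho_y(z)$, the Bochner integrals converge by Lemma \ref{moment}, and the proof goes through with $19$ in place of $12$.}
\end{Rem}

\section{Proof of Theorem \ref{sums}}

Give $M:=\oplus_p\{M_i\}_{1\le i\le N}$ the product $\sigma$-algebra and the measures $\mu_x:=\bigotimes_i\mu^i_{x_i}$. The functions $d(x,\cdot)$ are measurable, which is all the measurability that Section \ref{core} requires. Condition (\ref{cons}) was used there only in (\ref{use}). So it suffices to check (\ref{doub}), and to prove (\ref{use}) with $(e\alpha)^{1/p}C$ in place of $C$.

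Condition (\ref{doub}) follows from Fubini's theorem, as in [BB1]. One passes from $B_R(x)$ to $B_{2R}(x)$ by replacing $d_i$ with $d_i/2$, one index at a time. The nonempty sections in the $i$-th variable are balls about $x_i$, and the $i$-th step doubles their radii. It therefore multiplies the measure by at most $D_i$.

For nonnegative numbers one has $\prod a_i-\prod b_i\le\sum_i(a_i-b_i)^+\prod_{j\ne i}a_j$. Applied to densities, this gives
\begin{equation}\label{tensor}
(\mu_x-\mu_y)^+\le\sum_i\sigma_i\otimes\bigotimes_{j\ne i}\mu^j_{x_j},
\qquad\sigma_i:=(\mu^i_{x_i}-\mu^i_{y_i})^+.
\end{equation}
Put $\theta:=(1+1/\alpha)^{1/p}$. Suppose that a section of $B_t(x)$ in the $i$-th variable is the ball $B_u(x_i)$. The corresponding section of $B_{\theta t}(x)$ is then $B_v(x_i)$, where $v^p=u^p+t^p/\alpha$ if $p<\infty$, and $v=u=t$ if $p=\infty$. In both cases $v\ge u$ and $v\ge\alpha^{-1/p}t$, so
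$$
\sigma_i(B_u(x_i))\le\sigma_i(B_v(x_i))\le\alpha^{1/p}\,\frac{C_id_i(x_i,y_i)}{t}\,\mu^i_{x_i}(B_v(x_i)).
$$
Integrate in the other variables and sum over $i$. By (\ref{tensor}) and H\"older's inequality,
$$
(\mu_x-\mu_y)^+(B_t(x))\le\alpha^{1/p}C\,\frac{d(x,y)}{t}\,V(\theta t).
$$
Finally,
$$
\int_{r_x}^\infty V(\theta t)t^{-\alpha-1}dt\le\theta^\alpha\int_{r_x}^\infty V(t)t^{-\alpha-1}dt,
\qquad\theta^\alpha\le e^{1/p}.
$$
This proves the required form of (\ref{use}).\hfill$\Box$

\section{Proof of Theorem \ref{trees}}

{\bf The upper bound.} We average along rays, as in the standard proof of Yu's property A for trees, see [Y]. Attach a half-line to the tree at any point. In the enlarged tree, let $\mu_x$ be the length measure on the geodesic ray that starts at $x$ and eventually runs along this half-line. Then $\mu_x(B_R(x))=R$. The rays from $x$ and $y$ merge at a point of the segment $[x,y]$, so $|\mu_x-\mu_y|$ has total mass $d(x,y)$. Hence (\ref{doub}) and (\ref{cons}) hold with $D=2$ and $C=1$.

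For $N$ trees, Theorem \ref{sums} now gives
$$
\lambda(M)\le24\bigl((e(N+2))^{1/p}N^{1/p'}+N\bigr)+60\le24(3e+1)N+60\le280N.
$$

\noindent{\bf The lower bound.} Here we follow [BB1] and combine classical arguments of Lindenstrauss and Sobczyk [So]. Let $p=1$ or $\infty$, and let $n\in(N/2,N]$ be a power of $2$. The space $M$ contains a cube of $l_p^n$, hence a similar copy of each finite subset of $l_p^n$. By Theorem \ref{finite}, $\lambda(M)\ge\lambda(l_p^n)$.

Let $H$ be Sylvester's symmetric orthogonal $n\times n$ matrix with entries $\pm n^{-1/2}$, and let $Y:=\ker(H-I)$. Given $E\in Ext(Y,l_p^n)$, the relations $\varphi(Qx)=(E\varphi)(x)$, $\varphi\in Y^*$, define a retraction $Q$ onto $Y$ with Lipschitz constant at most $\|E\|$. By a theorem of Lindenstrauss ([L], see also [BL, Chapter 7]), a linear subspace of a finite-dimensional normed space that is a $K$-Lipschitz retract is the range of a linear projection of norm at most $K$. So there is a projection $P$ onto $Y$ with $\|P\|\le\|E\|$.

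Put $U=(u_{ij}):=2P-I$. Since $HP=P$ and $\operatorname{tr}H=2\dim Y-n$,
$$
n=\operatorname{tr}(HU)\le n^{-1/2}\sum_{i,j}|u_{ij}|\le\sqrt n\,\|U\|\le\sqrt n\,(2\|E\|+1).
$$
As $\lambda(M)\ge1$, we conclude that $3\lambda(M)\ge\sqrt n>\sqrt{N/2}$.\hfill$\Box$

\section{Proof of Theorem \ref{hyp}}

If $M$ is bounded, then $m$ itself is doubling. Otherwise fix a point $\xi$ of the boundary at infinity. We use two standard facts, see [BH, Chapter III.H.3]. Every point of $M$ is joined to $\xi$ by a geodesic ray. Moreover, there is $\delta$ such that, for all $x$ and $w$, any ray from $w$ to $\xi$ lies in the $\delta$-neighbourhood of the union of any segment $[x,w]$ and any ray from $x$ to $\xi$.

The measures below are adapted from the proofs of boundary amenability and property A for hyperbolic groups, see [A] and [T]. Let $\Sigma(z)$ be the set of points from which some ray to $\xi$ meets $B_1(z)$. Define
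$$
\psi_x(z):=\Bigl(1+\tfrac12d(x,z)-d(x,\Sigma(z))\Bigr)^+,\qquad\mu_x:=\psi_x\,m.
$$
For each $w$ the set $\{z:w\in\Sigma(z)\}$ is open, so $\psi_x$ is lower semicontinuous. Also $|\psi_x-\psi_y|\le\frac32d(x,y)$.

Fix $x$ and a ray $\gamma$ from $x$ to $\xi$, parametrized by length. We have $\psi_x(z)\le1+\frac12d(x,z)$, with equality when $d(z,\gamma)<1$.

We claim that $T:=\{\psi_x>0\}$ lies within distance $2\delta+4$ of $\gamma$. Indeed, if $z\in T$, some $w\in\Sigma(z)$ satisfies $d(x,w)<1+\frac12d(x,z)$. Then $z$ is within $1+\delta$ of $\gamma$ or of $[x,w]$. In the second case $d(x,z)<2+\delta+\frac12d(x,z)$, that is, $d(x,z)<2\delta+4$.

Put $V(R):=\mu_x(B_R(x))$ and $W(R):=m(T\cap B_R(x))$. The constants implied below do not depend on $x$ or $R$.

For $R\le1$, both $V(R)$ and $W(R)$ are comparable to $m(B_R(x))$. For $R\ge1$, the claim shows that $O(R)$ balls of radius $2\delta+5$ cover $T\cap B_R(x)$. By (b), $W(R)\lesssim R$ and hence $V(R)\lesssim R^2$. On the other hand, the disjoint balls $B_1(\gamma(2j))$, $0\le j\le(R-1)/2$, lie in $B_R(x)$, and $\psi_x\ge j+\frac12$ on the $j$-th of them. So $V(R)\gtrsim R^2$.

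These estimates, together with (a) and (b), give (\ref{doub}). They also give $RW(R)\lesssim V(R)$ for all $R>0$. Since $(\psi_x-\psi_y)^+$ vanishes outside $T$,
$$
(\mu_x-\mu_y)^+(B_R(x))\le\tfrac32d(x,y)W(R)\lesssim\frac{d(x,y)}{R}\,V(R),
$$
which is (\ref{cons}).\hfill$\Box$

\end{document}
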